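# Kazhdan–Lusztig inner products and Springer fibers of arbitrary Jordan type

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fung proved that, for hook and two-row shapes, the inner products of Kazhdan–Lusztig basis vectors are the intersection homology Poincaré polynomials of pairwise intersections of components of a Springer fiber. We remove the restriction on the shape. Every inner product is the Poincaré polynomial of a canonical perverse sheaf on the Springer fiber. For two smooth components we give a closed formula for the inner product, and we prove that Fung's identity holds exactly when their intersection is smooth.

## 1. Introduction

Let $N$ be a nilpotent endomorphism of $V=\mathbb C^n$ with Jordan type $\lambda=(\lambda_1\ge\dots\ge\lambda_r)$, and let $\lambda'$ be the conjugate partition. Let $\mathcal B$ be the flag variety of $V$. The Springer fiber
$$\mathcal B_N=\{F\in\mathcal B: NF_k\subset F_{k-1}\text{ for all }k\}$$
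has pure dimension $d=\sum_{i<j}\lambda_j=\sum_j\binom{\lambda'_j}{2}$. Its components $K_A$ are indexed by the standard tableaux $A$ of shape $\lambda$. So is the Kazhdan–Lusztig basis $c_A$ of the corresponding irreducible Hecke module, which has an invariant form $\langle\ ,\ \rangle$, normalized in §2.

Intersections carry their reduced structure. For a projective variety $Z$, let $IC_Z$ be the direct sum of the perverse intersection complexes of its irreducible components, and put $IP(Z)=\sum_i\dim H^i(Z,IC_Z)\,t^i$. We call
$$\langle c_A,c_B\rangle=IP(K_A\cap K_B)\tag{F}$$
*Fung's identity*.

### Previous results

Fung [Fu] proved (F) for hook and two-row shapes. He showed that it fails for a singular component of shape $(2,2,1,1)$. He suggested that in general some other semisimple perverse sheaf on $K_A\cap K_B$ might compute the inner product.

For two rows, Stroppel and Webster [SW] proved Fung's conjecture that the intersections are iterated $\mathbb P^1$-bundles, and they recovered the arc algebra from their cohomology. To my knowledge, hooks and two rows have remained the only shapes for which the Gram matrix has been computed from the topology of the components.

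Smooth components occur in every shape; see Karp–Precup [KP] for a large family. All components are smooth exactly for hooks, two rows, $(a,b,1)$ and $(2,2,2)$ [FM]. Poincaré polynomials of smooth two-column components are computed in [FMS, Cu].

### New results

Throughout, $\lambda$ is arbitrary. The vector $c_A$ comes from the intersection complex $IC_A$ of a Schubert variety (§2). View $\mathcal B_N$ as a fiber of the Springer map $T^*\mathcal B\to\mathfrak{gl}_n$. Using singular support and microlocal Hom, define
$$\Sigma_A=SS(IC_A)\cap\mathcal B_N,\qquad \mathcal P_{AB}=\mu hom(IC_A,IC_B)|_{\mathcal B_N}[d].$$
The set $\Sigma_A$ is a union of components and contains $K_A$.

**Theorem A.** *For all $A,B$, the complex $\mathcal P_{AB}$ is a perverse sheaf supported on $\Sigma_A\cap\Sigma_B$, and*
$$\langle c_A,c_B\rangle=\sum_i\dim H^i(\mathcal B_N,\mathcal P_{AB})\,t^i .$$
*If $\lambda$ has two columns, then $\Sigma_A=K_A$ for every $A$.*

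Let $T=(\mathbb C^*)^r$ scale the Jordan blocks $V_1,\dots,V_r$, with weights $z_1,\dots,z_r$. Its fixed points in $\mathcal B_N$ are indexed by the words $w=w_1\cdots w_n$ with $\lambda_i$ letters $i$. Here $w_k=i$ means that $F_k/F_{k-1}$ has weight $z_i$.

Call $z_j-z_i$ *positive* if $i<j$. For a $T$-module $U$, let $p(U)$ be the number of its positive weights, with multiplicity, and put $\operatorname{ind}U=2p(U)-\dim U$.

The cell module embeds in the antispherical module, whose standard basis $m_w$ is indexed by the same words. The embedding sends $c_A$ to a parabolic Kazhdan–Lusztig basis vector $b_A$ (§6).

**Theorem B.** *If $K_A$ is smooth, then*
$$b_A=\sum_{w\in K_A^T}t^{\,p(T_wK_A)}\,m_w .$$
*Moreover, the characteristic cycle of $IC_A$ restricts on $\mathcal B_N$ to $K_A$ with multiplicity one. In particular $\Sigma_A=K_A$.*

**Theorem C.** *Let $K_A$ and $K_B$ be smooth, and put $Z=K_A\cap K_B$. Then*
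$$\langle c_A,c_B\rangle=\sum_{w\in Z^T}t^{\operatorname{ind}T_wZ},\tag{1}$$
*where $T_wZ$ is the Zariski tangent space. The following are equivalent:*

1. *Fung's identity holds for $A,B$.*
2. *Fung's identity holds for $A,B$ at $t=1$.*
3. *$Z$ is smooth (possibly empty).*
4. *$\mathcal P_{AB}\cong IC_Z$.*

For hooks and two rows, all components and their pairwise intersections are smooth [Fu, SW]. Thus Theorem C contains Fung's theorem. It also gives $\langle c_A,c_A\rangle=IP(K_A)$ for every smooth component of every shape, and it gives the whole Gram matrix for the shapes $(a,b,1)$ and $(2,2,2)$.

**Theorem D.** *Fung's identity holds for all pairs of shape $\lambda$ if and only if $\lambda$ is a hook or has at most two rows. For every other shape it fails for some pair of smooth components.*

Theorem A is a modified form of Fung's suggestion. We do not claim that $\mathcal P_{AB}$ is semisimple. Also, $\Sigma_A=K_A$ cannot always hold, because the Springer and Kazhdan–Lusztig bases differ for $n=12$ [Wi].

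## 2. Conventions and quoted results

### Cells

The Hecke algebra $\mathcal H$ of $W=S_n$ has generators $H_s$ with $H_s^2=1+(t^{-1}-t)H_s$. Its Kazhdan–Lusztig basis is $C_x$, with $C_s=H_s+t$; this is Fung's basis $C'_x$. We use right modules and increasing tableaux, which changes his conventions only by a relabeling.

We use the following facts [KL, Theorem 1.4], [Ge].

- Right cells are the fibers of the Robinson–Schensted insertion tableau.
- Cells of the same shape give isomorphic based modules.
- Cell modules are absolutely irreducible over $\mathbb Q(t)$. At $t=-1$, a cell of shape $\nu$ gives the rational Specht module $S^\nu$.
- If $C_y$ occurs in $C_x\mathcal H$, then the shape of $x$ dominates the shape of $y$.

Let $G=GL(V)$, with Lie algebra $\mathfrak g$. Let $P$ be the stabilizer of the filtration $(\ker N^j)_j$. Choose a maximal torus and a Borel subgroup $T_0\subset B_0\subset P$. The longest element $w_P$ of $W_P=\prod_jS_{\lambda'_j}$ has length $d$.

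Let $D$ be the set of $x$ that are longest in $W_Px$. Then $C_{w_P}\mathcal H$ has basis $\{C_x:x\in D\}$. Let $\mathcal C\subset D$ be the right cell of $w_P$. It consists of the elements of $D$ of shape $\lambda$. The cell module is
$$\mathcal V=C_{w_P}\mathcal H\big/\operatorname{span}\{C_x:x\in D\setminus\mathcal C\}.$$
If $x\in\mathcal C$ has recording tableau $A$, then $c_A$ is the image of $C_x$. We use $x$ and $A$ interchangeably as indices.

Define $\langle c_x,c_y\rangle$ to be the coefficient of $C_{w_P}$ in $C_yC_{x^{-1}}$. This form is symmetric and invariant, and its values on basis vectors are invariant under $t\mapsto t^{-1}$. It satisfies
$$\langle c_{w_P},c_{w_P}\rangle=t^{-d}\sum_{u\in W_P}t^{2\ell(u)}=IP(P/B_0).\tag{2}$$
Since $P/B_0$ is the component $K_{w_P}$, this is the only normalization for which (F) can hold for all pairs.

### Conormal varieties

Write $T^*\mathcal B\subset\mathfrak g\times\mathcal B$, and let $\sigma:T^*\mathcal B\to\mathfrak g$ be the projection. Let $\mathfrak u$ be the nilradical of $\operatorname{Lie}P$.

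The $P$-orbit closures in $\mathcal B$ are the Schubert varieties $X_x$ with $x\in D$. Let $IC_x$ be the intersection complex of $X_x$ and $\Lambda_x$ its conormal variety. Then $\sigma^{-1}(\mathfrak u)=\bigcup_{x\in D}\Lambda_x$.

The centralizer $G_N$ is connected, lies in $P$, and has dimension $\sum_j(\lambda'_j)^2$. Hence $O=P\cdot N$ is open in $\mathfrak u$, of dimension $\dim\mathcal B-d$, and
$$\sigma^{-1}(O)=P\times^{G_N}\mathcal B_N.\tag{3}$$
By Steinberg's theorem [St], $\Lambda_x$ meets $\sigma^{-1}(O)$ exactly when $x\in\mathcal C$. In that case the intersection is $P\times^{G_N}K_x$.

### Microlocalization

Write $\mu_M$ for microlocalization along a submanifold $M$. We use the following results from [KS].

**(M1)** The complex $\mu_M\mathcal E$ is supported in $SS(\mathcal E)$, and $\mu hom(\mathcal E,\mathcal E')$ is supported in $SS(\mathcal E)\cap SS(\mathcal E')$ (§5.4). If $\mathcal E,\mathcal E'$ are perverse on $X$, then $\mu hom(\mathcal E,\mathcal E')[\dim X]$ is perverse (Corollary 10.3.20).

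**(M2)** Suppose a submersion $f:X'\to X$ maps $M'$ isomorphically onto $M$. Then $\mu_{M'}(f^!\mathcal E)$ is the extension by zero of $\mu_M\mathcal E$ along $T_M^*X\hookrightarrow T_{M'}^*X'$ (Proposition 4.3.5).

**(M3)** For a projection $q:X\times Y\to X$ with $Y$ compact, $\mu_x(Rq_*\mathcal E)$ is the direct image of $\mu_{\{x\}\times Y}\mathcal E$ on $T_x^*X$ (Proposition 4.3.4).

**(M4)** Quantized contact transformations preserve $\mu hom$ and simple sheaves. A sheaf that is simple along a conormal bundle $T_M^*X$ is microlocally a shift of $\mathbb C_M$ (§§6.6, 7.2, 7.5).

## 3. Characteristic cycles

For $x\in D$ write $CC(IC_x)=\sum_{y\in D}a_{xy}\Lambda_y$. The matrix $(a_{xy})$ is nonnegative and unitriangular.

Let $R_d$ be the space of homogeneous polynomials of degree $d$ in $\mathbb Q[u_1,\dots,u_n]$. Setting $u_k=c_1(F_k/F_{k-1})$, each component gives a functional $\int_{K_y}\in R_d^*$. Put
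$$\gamma(C_x)=\sum_{y\in\mathcal C}a_{xy}\int_{K_y}.$$

The next lemma is a form of the equivariance theorem of Kashiwara and Tanisaki [KT]. We include a proof to fix the signs.

**Lemma 1.** *Over $\mathbb Q$, the map $\gamma$ induces a $W$-equivariant injection $\mathcal V|_{t=-1}\to R_d^*$. Consequently:*

- *the functionals $\int_{K_A}$ form a basis of its image;*
- *$SS(IC_x)\cap\mathcal B_N=\varnothing$ for $x\in D\setminus\mathcal C$.*

*Proof.* Let $\varphi$ be a $P$-invariant constructible function on $\mathcal B$. The cycle $CC(\varphi)$ lies in both $\mathfrak u\times\mathcal B$ and $T^*\mathcal B$. Its classes in these two vector bundles are elements $\kappa,\kappa'\in H^*_{T_0\times\mathbb C^*}(\mathcal B)$, where $\mathbb C^*$ scales $\mathfrak g$ with weight $\hbar$. Push both classes to $\mathfrak g\times\mathcal B$ and restrict to the fixed point $y\in W$. Writing $e$ for Euler classes, we get
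$$e(\mathfrak g/\mathfrak u)\,\kappa|_y=e(\mathfrak g/T_y^*\mathcal B)\,\kappa'|_y.\tag{4}$$

By [AMSS, Theorem 1.1], the value of $\kappa'$ at $\hbar=0$ is the dimension-zero part of the equivariant Chern–Schwartz–MacPherson class of $\varphi$. This class restricts to $\varphi(y)e(T_y\mathcal B)$ at $y$. Indeed, it suffices to check this for $\varphi=f_*1_Y$ with $f:Y\to\mathcal B$ a Bott–Samelson map, because such functions span the $B_0$-invariant ones. The class is then $f_*e(TY)$. The claim follows by localization, since $f^{-1}(y)$ contains exactly $\chi(f^{-1}(y))$ fixed points.

Cancel $\hbar^n$ in (4) and set $\hbar=0$. Up to a fixed sign, $e(T_y\mathcal B)^2$ is the product of all roots. Therefore
$$\kappa|_y=\pm\varphi(y)\,e(\mathfrak u),$$
with sign independent of $y$. Thus $\varphi\mapsto\kappa|_{\hbar=0}$ intertwines right translation by $W$ with permutation of the classes $u_k$.

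Now let $\varphi_x$ be the stalk Euler characteristic of $IC_x$. By (3), the nonequivariant image of its class $\kappa$ is Poincaré dual to $\sum_{y\in\mathcal C}a_{xy}[K_y]$. The functional $\int_{\mathcal B}$ transforms by the sign character, and
$$C_x|_{t=-1}=\sum_y\operatorname{sgn}(y)\varphi_x(y)\,y.$$
The two sign twists cancel, so $\gamma$ is $W$-equivariant on $(C_{w_P}\mathcal H)|_{t=-1}=\operatorname{Ind}_{W_P}^W\operatorname{sgn}$.

The generator $C_{w_P}$ maps to $\int_{P/B_0}$, a nonzero $W_P$-anti-invariant element of $R_d^*\cong R_d$. For degree reasons it is a multiple of the product of the Vandermonde determinants of the factors of $W_P$. This is a Specht polynomial, so the image of $\gamma$ is $S^\lambda$.

The module $S^\lambda$ occurs exactly once in the induced module, and it is also the cell quotient. Hence $\ker\gamma$ is spanned by the $C_x$ with $x\notin\mathcal C$. The first consequence follows from unitriangularity. The second follows because a nonzero effective cycle has positive degree. ∎

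## 4. Proof of Theorem A

Let $x,y\in\mathcal C$ correspond to $A,B$.

**Support and perversity.** The support statement follows from (M1). Also by (M1), $\mu hom(IC_x,IC_y)[\dim\mathcal B]$ is perverse. It is $P$-equivariant and supported on $\sigma^{-1}(\mathfrak u)$. On the open set (3) it is therefore locally pulled back from the fiber $\mathcal B_N$. Its restriction to that fiber, shifted by $-\dim O$, is perverse. This complex is $\mathcal P_{AB}$.

**Cohomology.** Since $IC_x$ is self-dual, the definition of microlocal Hom gives
$$\mu hom(IC_x,IC_y)=\mu_\Delta(IC_y\boxtimes IC_x),$$
where $\Delta\subset\mathcal B\times\mathcal B$ is the diagonal. Put
$$Y=\{(gP,F):F\in X_y\cap gX_x\}\subset G/P\times\mathcal B,$$
and let $\mathcal Q$ be the direct image of $IC_Y$ on $G/P$.

Let $\pi:G\to G/P$ be the quotient map. Define $f:G\times\mathcal B\to\mathcal B\times\mathcal B$ by $f(g,F)=(F,g^{-1}F)$. The maps $f$ and $\pi$ are smooth, of relative dimensions $\dim B_0$ and $\dim B_0+d$. Also $f^{-1}(X_y\times X_x)=(\pi\times1)^{-1}(Y)$. Hence
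$$f^!(IC_y\boxtimes IC_x)[d]\cong(\pi\times1)^!IC_Y.$$

The map $f$ sends $\{1\}\times\mathcal B$ isomorphically onto $\Delta$. The induced map of conormal bundles is the inclusion $T^*\mathcal B\subset\mathfrak g\times\mathcal B$. Apply (M2) to $f$, then (M3) to $G\times\mathcal B\to G$, and then (M2) to $\pi$. We obtain
$$R\sigma_*\mu hom(IC_x,IC_y)[d]\cong\mu_1(\pi^!\mathcal Q)\cong\mu_{eP}(\mathcal Q),$$
where the last complex is extended by zero from $T^*_{eP}(G/P)=\mathfrak u$ to $\mathfrak g$. Proper base change gives
$$R\Gamma(\mathcal B_N,\mathcal P_{AB})\cong\mu_{eP}(\mathcal Q)_N.\tag{5}$$

By the decomposition theorem,
$$\mathcal Q\cong\bigoplus_z U_z\otimes\overline{IC}_z.$$
Here $z$ runs over the longest representatives of $W_P\backslash W/W_P$, the sheaf $\overline{IC}_z$ is the intersection complex of $\overline{PzP}/P$, and $U_z$ is a graded vector space.

The pullback of $\mathcal Q$ to $G/B_0$, shifted by $d$, is the convolution $IC_y*IC_{x^{-1}}$. So the graded dimension of $U_z$ is the coefficient of $C_z$ in $C_yC_{x^{-1}}$.

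The sheaf $\overline{IC}_{w_P}$ is the skyscraper at $eP$. It contributes $U_{w_P}$ to (5), and this space has graded dimension $\langle c_A,c_B\rangle$.

It remains to show that $z\ne w_P$ contributes nothing. Every simple reflection of $W_P$ is a right descent of $z$. Only one standard tableau of shape $\lambda$ has all these descents, namely the one filled column by column. Hence $z\notin\mathcal C$, and Lemma 1 shows that $SS(IC_z)$ misses $\mathcal B_N$. Since $IC_z$ is a shifted smooth pullback of $\overline{IC}_z$, we have $(eP,N)\notin SS(\overline{IC}_z)$. By (M1), $\mu_{eP}(\overline{IC}_z)_N=0$.

**Two columns.** Here $P\backslash G$ is a Grassmannian. Intersection complexes of Grassmannian Schubert varieties have irreducible characteristic cycles [BFL]. Comparing smooth pullbacks to $G$ gives $CC(IC_x)=\Lambda_x$ for all $x\in D$. ∎

## 5. Fixed loci of subtori

### Two Jordan blocks

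Suppose for the moment that $r=2$. We recall the following from [Fu, §§5, 7] and [SW, §§1–3].

Components correspond to cup diagrams with $\lambda_2$ cups and $\lambda_1-\lambda_2$ rays. On a component, $F_k$ is constant if there is a ray at $k$. For a cup joining $k<l$, with $\delta=(l-k+1)/2$, we have
$$F_{k-1}=N^\delta F_l,\qquad F_l=N^{-\delta}F_{k-1}.\tag{6}$$
The component is an iterated bundle with one fiber $\mathbb P(N^{-1}F_{k-1}/F_{k-1})\cong\mathbb P^1$ for each left endpoint $k$ of a cup.

Its fixed points are the words with a $1$ at every ray and different letters at the two ends of every cup. The tangent line to the fiber at $k$ has weight $z_2-z_1$ if $w_k=1$, and $z_1-z_2$ if $w_k=2$.

For two components, draw one diagram below the horizontal axis and the other reflected above it. If the components meet, their intersection is smooth, and its dimension is the number $c$ of circles in this picture.

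**Lemma 2.** *Let $r=2$, let $K,K'$ be components, and let $w\in(K\cap K')^T$. Then $T_wK\cap T_wK'=T_w(K\cap K')$, and*
$$2\operatorname{ind}T_w(K\cap K')=\operatorname{ind}T_wK+\operatorname{ind}T_wK'.$$

*Proof.* Let $v\in T_wK\cap T_wK'$, and let $v_k$ be the induced first-order deformation of $F_k$. Attach $v_k$ to the gap between the points $k$ and $k+1$.

By (6), if $v_k$ vanishes at one gap of a region of the picture, it vanishes at every gap of that region. An unbounded region contains gap $0$ or a gap immediately to the right of a ray. So $v_k=0$ in all unbounded regions.

Thus, if $v\ne0$, the least $k$ with $v_k\ne0$ is the leftmost point of a circle. For this $k$, the vector $v_k$ is tangent to $\mathbb P(N^{-1}F_{k-1}/F_{k-1})$. Hence $T_wK\cap T_wK'$ has a $T$-stable filtration whose graded pieces embed in these $c$ tangent lines. It contains the $c$-dimensional space $T_w(K\cap K')$, so the two spaces are equal. Each circle contributes $+1$ to the index if its leftmost letter is $1$, and $-1$ otherwise.

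For the index identity, orient the strands downward at each $1$ and upward at each $2$, as in the degree count of [BS]. A cup or cap turns through $+\pi$ if its left letter is $1$, and through $-\pi$ otherwise. So the total turning is $\pi(\operatorname{ind}T_wK+\operatorname{ind}T_wK')$.

A circle turns through $+2\pi$ if its leftmost letter is $1$, and through $-2\pi$ otherwise. All rays point downward, so every other curve is an embedded line running from top to bottom. Such a line has total turning zero. ∎

### Any number of Jordan blocks

For $i<j$, let $T_{ij}\subset T$ be the subtorus on which the $i$-th and $j$-th coordinates agree. Its weight spaces are $V_i\oplus V_j$ and the remaining $V_k$. A Jordan block has one invariant subspace of each dimension. Therefore $\mathcal B_N^{T_{ij}}$ is a disjoint union of copies of the Springer fiber of type $(\lambda_i,\lambda_j)$, one for each placement of the letters other than $i,j$. These copies have dimension $\lambda_j$.

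**Lemma 3.** *Let $K$ be a smooth component of $\mathcal B_N$. Every connected component of $K^{T_{ij}}$ is an irreducible component of one of these two-row Springer fibers. For $w\in K^T$,*
$$T_wK=\bigoplus_{i<j}T_w(K^{T_{ij}}).$$

*Proof.* The nonzero weights of $T_w\mathcal B$ have the form $z_i-z_j$. Zero is not a weight of $T_wK$, because $K$ is smooth and $K^T$ is finite. This gives the decomposition.

Each $K^{T_{ij}}$ is smooth of dimension at most $\lambda_j$. Since $\dim K=\sum_{i<j}\lambda_j$, equality holds at every $w\in K^T$. Every connected component of $K^{T_{ij}}$ contains a $T$-fixed point. It is therefore closed and irreducible of dimension $\lambda_j$. ∎

## 6. Proof of Theorem B

The antispherical module $M$ has basis $m_w$, indexed by the words of content $\lambda$. Its action is
$$m_wC_{s_k}=\begin{cases}m_{ws_k}+t\,m_w&w_k<w_{k+1},\\ m_{ws_k}+t^{-1}m_w&w_k>w_{k+1},\\ 0&w_k=w_{k+1}.\end{cases}\tag{7}$$
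The bilinear form $(m_w,m_{w'})=\delta_{ww'}$ is invariant.

The module $M$ is a quotient of $\mathcal H$. The elements $C_x$ with $x$ a minimal coset representative map to a basis
$$b_w\in m_w+\sum_{w'\ne w}t\mathbb Z[t]\,m_{w'},$$
with unitriangular transition matrix. The other $C_x$ map to zero [So, §3].

The cells of $M$ correspond to the semistandard tableaux of content $\lambda$. Exactly one has shape $\lambda$, and the other shapes strictly dominate $\lambda$. By §2, the cell of shape $\lambda$ spans a submodule isomorphic to $\mathcal V$ as a based module. We identify it with $\mathcal V$, and write $b_A$ for the image of $c_A$.

**Step 1: comparison of the forms.** We claim that
$$(b_A,b_B)=t^d\langle c_A,c_B\rangle.\tag{8}$$
The forms are proportional by absolute irreducibility. So it suffices to consider the image $b$ of $c_{w_P}$.

We have $bC_s=(t+t^{-1})b$ for every simple $s\in W_P$. Divide the positions into consecutive blocks of lengths $\lambda'_1,\lambda'_2,\dots$. By (7), the support of $b$ is $W_P$-stable, and its words have distinct letters within each block. Since $\lambda_1+\dots+\lambda_i=\sum_j\min(i,\lambda'_j)$ for all $i$, block $j$ must be a permutation of $1,\dots,\lambda'_j$.

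Again by (7), changing an adjacent descent within a block to an ascent multiplies the coefficient by $t$. One coefficient of $b$ is $1$ and the others lie in $t\mathbb Z[t]$. Hence $(b,b)=\sum_{u\in W_P}t^{2\ell(u)}$. Together with (2), this proves (8).

Now $(b_A,b_B)\in\delta_{AB}+t\mathbb Z[t]$, and $\langle c_A,c_B\rangle$ is invariant under $t\mapsto t^{-1}$. Therefore
$$(b_A,b_B)=\delta_{AB}\,t^{2d}+\text{terms of degree less than }2d.\tag{9}$$

For the remaining steps let $K=K_A$ be smooth, and put $v=\sum_{w\in K^T}t^{p(T_wK)}m_w$.

**Step 2: $v$ lies in $\mathcal V\otimes\mathbb Q(t)$.** For $1\le i<r$, define the quantum raising operator
$$E_im_w=\sum_{k:\,w_k=i+1}(-t)^{\#\{l<k:\,w_l=i+1\}-\#\{l<k:\,w_l=i\}}\;m_{w[k\to i]},$$
where $w[k\to i]$ is $w$ with its $k$-th letter replaced by $i$. The target is the module (7) for the new content.

These maps are $\mathcal H$-linear. The check reduces to words of length two in $i,i+1$, which we write as $1,2$. There it follows from
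$$E(m_{21}+t\,m_{12})=0,\qquad (Em_{22})C_s=(m_{12}-t\,m_{21})C_s=0.\tag{10}$$

All cells of the target have shapes strictly dominating $\lambda$, so $E_i$ kills $\mathcal V$. At $t=-1$, the $E_i$ are the usual raising operators of $\mathfrak{gl}_r$ on $(\mathbb Q^r)^{\otimes n}$. By Schur–Weyl duality, their common kernel in weight $\lambda$ has dimension $\dim S^\lambda$. The kernel over $\mathbb Q(t)$ cannot have larger dimension, so it equals $\mathcal V\otimes\mathbb Q(t)$.

It remains to show $E_iv=0$. Let $Y$ be a connected component of $K^{T_{i,i+1}}$. Choose a cocharacter of $T_{i,i+1}$ with coordinates
$$\xi_1<\dots<\xi_i=\xi_{i+1}<\dots<\xi_r.$$
At $w\in Y^T$, a weight of the normal space to $Y$ in $K$ is positive exactly when it is positive on this cocharacter. The number of such weights is the rank of a vector bundle on $Y$, so it does not depend on $w$.

The part of $v$ supported on $Y^T$ is therefore a power of $t$ times $\sum_{w\in Y^T}t^{p(T_wY)}m_w$. By Lemma 3, this sum is given by a cup diagram on the positions of the letters $i,i+1$. It has the letter $i$ at each ray and a factor $m_{21}+t\,m_{12}$ for each cup. The other letters are fixed and do not affect $E_i$.

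By (10), the terms in which $E_i$ acts on an innermost cup cancel. That cup contributes zero to the exponents of all other terms, so we may delete it. By induction we reach a word with no letter $i+1$, which $E_i$ kills. Hence $E_iv=0$.

**Step 3: $v$ is a basis vector.** By Step 2 and unitriangularity, $v=\sum_C f_Cb_C$ with $f_C\in\mathbb Z[t]$. Let $k$ be the largest degree of an $f_C$. By (9), the coefficient of $t^{2d+2k}$ in $(v,v)$ is a nonzero sum of squares. But
$$(v,v)=\sum_wt^{2p(T_wK)}$$
has degree at most $2d$. So every $f_C$ is an integer.

By the Białynicki-Birula decomposition, the last sum is the Poincaré polynomial of the connected variety $K$. Hence exactly one fixed point has $p(T_wK)=0$. Reducing modulo $t$ gives $v=b_{A'}$ for some tableau $A'$.

**Step 4: $A'=A$, and the characteristic cycle.** At $t=-1$, the group $W$ acts on $M$ by permuting positions. Put $\Pi=\prod_{i<j}(z_i-z_j)^{\lambda_j}$, and define a $W$-equivariant map
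$$\varepsilon:M|_{t=-1}\to R_d^*\otimes\mathbb Q(z_1,\dots,z_r),\qquad \varepsilon(m_w)(f)=f(z_{w_1},\dots,z_{w_n})/\Pi.$$

By Lemma 3, $e(T_wK)=(-1)^{p(T_wK)}\Pi$. The Atiyah–Bott formula therefore gives $\varepsilon(b_{A'})=\int_{K_A}$.

This functional lies in the image of $\gamma$, and $b_{A'}$ generates the absolutely irreducible module $\mathcal V|_{t=-1}$. By Lemma 1 and Schur's lemma, $\varepsilon=c\gamma$ on this module, for a nonzero scalar $c$. Thus
$$\int_{K_A}=c\sum_Ca_{A'C}\int_{K_C}.$$
The functionals $\int_{K_C}$ are linearly independent and $a_{A'A'}=1$. Hence $A'=A$ and $a_{AC}=\delta_{AC}$. ∎

## 7. Proof of Theorem C

### The formula

By Lemma 3, each $Z^{T_{ij}}$ is a disjoint union of intersections of pairs of two-row components. In particular it is smooth. For $w\in Z^T$, Lemmas 2 and 3 give
$$T_wZ\subset T_wK_A\cap T_wK_B=\bigoplus_{i<j}T_w(Z^{T_{ij}})\subset T_wZ.\tag{11}$$
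So all these spaces are equal. Summing the index identity of Lemma 2 over $i<j$ gives
$$\operatorname{ind}T_wZ=p(T_wK_A)+p(T_wK_B)-d.$$
Formula (1) now follows from Theorem B and (8).

Condition 4 implies condition 1 by Theorem A, and condition 1 implies condition 2. It remains to prove two implications.

### Condition 2 implies condition 3

The next lemma uses equivariant multiplicities, in the spirit of [Br].

**Lemma 4.** *Let $X\subset\mathcal B_N$ be closed, irreducible and $T$-stable. Then $\dim IH^*(X)\ge|X^T|$. If equality holds and every $X^{T_{ij}}$ is smooth, then*
$$\dim X=\sum_{i<j}\dim_wX^{T_{ij}}\qquad\text{for every }w\in X^T.$$

*Proof.* Choose a projective equivariant resolution $\rho:Y\to X$, and let $R=\mathbb C[z_1,\dots,z_r]$.

By the equivariant decomposition theorem [BL], $I=IH_T^*(X)$ is a direct summand of $H_T^*(Y)$ as an $H_T^*(X)$-module. It contains $1$ and is free over $R$ of rank $\dim IH^*(X)$. The Poincaré pairing of $Y$ restricts to a perfect pairing on $I$. Indeed, the induced map from $IC_X$ to its dual is generically an isomorphism, and hence is an isomorphism.

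By localization there are rational functions $e_w$, homogeneous of degree $-\dim X$, such that
$$\int_Y\rho^*a=\sum_{w\in X^T}e_w\,a|_w\qquad(a\in H_T^*(X)).$$

Let $\xi\in\mathbb C^r=\operatorname{Lie}T$. Write $X^\xi,Y^\xi$ for the fixed loci of the smallest subtorus whose Lie algebra contains $\xi$. Suppose that $X^\xi$ is smooth. By the localization theorem, specializing $\rho^*$ at $z=\xi$ gives the pullback
$$H^*(X^\xi)\longrightarrow H^*(Y^\xi).$$
Its image lies in the specialization $I_\xi$ of $I$.

The map $Y^\xi\to X^\xi$ is surjective by Borel's fixed point theorem. Both varieties are smooth and projective, so the pullback is injective. Also $\dim H^*(X^\xi)=|X^T|$. If the coordinates of $\xi$ are distinct, then $X^\xi=X^T$ is smooth, and the inequality follows.

Now assume equality and smoothness of all $X^{T_{ij}}$. Let $\xi$ lie on at most one hyperplane $z_i=z_j$. Then $X^\xi$ is $X^T$ or some $X^{T_{ij}}$, and $H^*(X^\xi)=I_\xi$ by dimension. So the specialized pairing $(a,a')\mapsto\int_Y\rho^*(aa')$ is nondegenerate on $H^*(X^\xi)$.

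The class of the point $w$ spans a nonzero ideal of $H^*(X^\xi)$. The specialized integral is therefore nonzero on it. The equivariant class of $w$ in $X^\xi$ restricts to $e(T_wX^\xi)$ at $w$ and to zero at the other fixed points. It lifts to $H_T^*(X)$ after localizing at $\xi$. Hence $e_w\,e(T_wX^\xi)$ is regular and nonzero at $\xi$.

It follows that
$$e_w\prod_{i<j}(z_i-z_j)^{\dim_wX^{T_{ij}}}$$
is regular and nonzero outside a subset of codimension at least two. It is therefore a nonzero constant. Comparing degrees proves the lemma. ∎

Assume condition 2. By (1), it says that $\dim IH^*(Z)=|Z^T|$. Apply the inequality of Lemma 4 to each irreducible component of $Z$. We find that equality holds for each of them, and that no two share a fixed point. By Borel's theorem they are disjoint. Their $T_{ij}$-fixed loci are then open and closed in $Z^{T_{ij}}$, and so are smooth.

Lemma 4 and (11) now give $\dim_wZ=\dim T_wZ$ at every fixed point. The singular locus of $Z$ is projective and $T$-stable and has no fixed point. It is therefore empty.

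### Condition 3 implies condition 4

The case $N=0$ is immediate, so assume $N\ne0$. Let $Z$ be smooth. The set of $F\in Z$ where $T_FK_A\cap T_FK_B\ne T_FZ$ is closed and $T$-stable. By (11) it has no fixed point, so it is empty. Thus $K_A$ and $K_B$ meet cleanly.

By (3), the conic Lagrangians $\Lambda_A,\Lambda_B$ are smooth near $\mathcal B_N$ and meet cleanly there. By Theorem B, they are the singular supports of $IC_A,IC_B$ near $\mathcal B_N$, with multiplicity one. So these perverse sheaves are simple along them, in the sense of [KS, §7.5].

A homogeneous symplectic transformation locally takes a cleanly intersecting pair of conic Lagrangians to the conormal bundles of the origin and of a linear subspace $L$ [Hö, Theorem 21.2.10]. In that model, $\mu hom(\mathbb C_0,\mathbb C_L)$ is a shift of the constant sheaf on $L^\perp$. By (M4), the restriction of $\mathcal P_{AB}$ to each connected component of $Z$ is a shifted local system of rank one.

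Each such component is smooth and projective with an open Białynicki-Birula cell. It is therefore simply connected, and the local system is trivial. Perversity determines the shift, so $\mathcal P_{AB}\cong IC_Z$. ∎

## 8. Proof of Theorem D

For hooks and two rows, the identity is Fung's theorem. Every other shape has $\lambda'_1\ge3$ and $\lambda'_2\ge2$. By Theorem C, it suffices to find two smooth components with singular intersection.

**The shapes $(2,2,1^{n-4})$, $n\ge5$.** Reducible intersections in two-column shapes were found by Melnikov and Pagnon [MP]. We need such an example with both components smooth.

Here $J=\operatorname{im}N$ is a plane inside $\ker N$, and $d=\binom{n-2}2+1$. Put
$$K=\{F:F_1\subset J\subset F_3\subset N^{-1}F_1\},$$
$$K'=\{F:NF_{n-1}\subset F_2\subset\ker N\subset F_{n-1}\}.$$
Both lie in $\mathcal B_N$.

For $K$, choose $F_1$, then $F_3$, then $F_2$, and then the rest of the flag. For $K'$, choose $F_{n-1}$, then $F_2$, then $F_1$, and then the rest. This exhibits each as an iterated bundle with fibers $\mathbb P^1,\mathbb P^{n-4},\mathbb P^1,Fl(\mathbb C^{n-3})$. Both have dimension $d$, so they are smooth components.

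On $Z=K\cap K'$ consider three closed conditions:
$$\text{(a) }F_2=J,\qquad\text{(b) }F_3\subset\ker N,\qquad\text{(c) }NF_{n-1}=F_1.$$
If (c) fails, then $F_2=F_1+NF_{n-1}=J$ and $F_3\subset N^{-1}F_1\cap F_{n-1}=\ker N$. If (a) fails, then $F_3=F_2+J\subset\ker N$. So at least two of the conditions hold at every point of $Z$.

Take a flag $F$ with $F_2=J$, $F_{n-2}=\ker N$ and $F_{n-1}=N^{-1}F_1$. It lies in $Z$. The following three irreducible families in $Z$ pass through it:

- Vary $F_2$ between $F_1$ and $F_3$. This generically violates (a).
- Vary $F_3,\dots,F_{n-2}$ between $F_2$ and $F_{n-1}$. This generically violates (b).
- Vary $F_1$ inside $J$. This generically violates (c).

No irreducible component of $Z$ contains all three families, since its generic point satisfies at least two of the conditions. Hence $F$ lies on more than one component, and $Z$ is singular at $F$.

**General shapes.** Let $\lambda^-$ be obtained from $\lambda$ by deleting the lowest box of its last column. Put $U=\operatorname{im}N^{\lambda_1-1}$. The group $G_N$ acts transitively on $\mathbb P(U)$. For $L\in\mathbb P(U)$, the map induced by $N$ on $V/L$ has type $\lambda^-$.

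Thus $\{F\in\mathcal B_N:F_1\subset U\}$ is a homogeneous bundle over $\mathbb P(U)$ whose fiber is the Springer fiber of type $\lambda^-$. Its dimension is $d(\lambda^-)+\dim U-1=d(\lambda)$.

The stabilizer of $L$ is the unit group of an algebra. It is therefore connected and preserves each component of the fiber. Taking associated bundles turns two smooth components of type $\lambda^-$ with singular intersection into two such components of type $\lambda$.

Repeated deletion reduces any shape with $\lambda'_1\ge3$ and $\lambda'_2\ge2$ to one with column lengths $(\lambda'_1,2)$. This is the case treated above. ∎

**Example.** For $\lambda=(2,2,1)$, the intersection $K\cap K'$ is a union of three $\mathbb P^1$-bundles over $\mathbb P^1$. So $IP(K\cap K')=3(t+t^{-1})^2$. Its eight fixed points have the following indices.

| Fixed points | Index |
|---|---|
| 12132, 12312 | $2$ |
| 12321, 13212, 21231, 21312 | $0$ |
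| 21321, 23121 | $-2$ |

By (1), the inner product is $2(t+t^{-1})^2$. Thus Fung's identity first fails at $n=5$, where all components are smooth.
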